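\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}

\title{Zonoids whose polars are zonoids:\\
extremal bodies of revolution and an upper bound\\
below Grothendieck's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $D_n$ be the largest Banach--Mazur distance from the Euclidean ball
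of a zonoid in $\R^n$ whose polar is a zonoid. Ryabogin and Zvavitch
proved that $D_n\geq\beta_\infty\approx1.0985$, and Grothendieck's
theorem gives $D_n\leq K_G$. We improve both estimates. For every
$n\geq3$ we find the exact maximum $\beta_n$ of the distance among
bodies of revolution, together with all maximizers. The numbers
$\beta_n$ decrease strictly to $\beta_\infty$. The maximizers have
conical points or facets, so nonsmooth examples exist in every
dimension, as Lonke expected. Without any assumption of rotational
symmetry, we prove that $D_n<1.674<K_G$ for all $n$ and that
$\limsup D_n\leq\pi/2$. We also show that the volume product of a
zonoid whose polar is a zonoid is at least half that of the ball.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{zonoid} is a convex body that can be approximated, in the
Hausdorff metric, by finite Minkowski sums of segments. Throughout,
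convex bodies are symmetric about the origin. In the plane all of them
are zonoids. From dimension three on, it is a strong restriction to ask
that both $Z$ and its polar $Z^\circ$ be zonoids. In the language of
normed spaces, it says that the space with unit ball $Z$ and its dual
are both isometric to subspaces of $L_1$.

Bolker conjectured that for $n\geq3$ only ellipsoids have this property
\cite[Conjecture~6.8]{Bolker}. Schneider found smooth counterexamples
close to the ball \cite{Schneider1975}. Lonke found nonsmooth ones in
dimensions $3$ and $4$, among them the barrel $B_2^4+B_2^3$ and its
polar. He observed that barrels fail in dimensions $n\geq6$, and
suggested that nonsmooth examples should nevertheless exist in all
dimensions \cite[Section~2, Remark~3]{Lonke}.

The size of the class is measured by
\[
 D_n:=\sup\{d_{\BM}(Z,B_2^n):Z\subset\R^n,\ Z\text{ and }Z^\circ
 \text{ are zonoids}\}.
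\]
John's theorem and the square give $D_2=\sqrt2$. Schneider asked whether
$D_n\to1$. Ryabogin and Zvavitch \cite{RZ} recently answered this in the
negative. They proved that the polar of the Gaussian zonoid of Vitale
and Mathis, a body of revolution, is a zonoid, and deduced that
\begin{equation}\label{eq:RZ}
 D_n\geq\beta_\infty
 :=\max_{s\geq0}\frac{\sqrt{1+s^2}}{\E\abs{\gamma+s}}\approx1.0985,
 \qquad\gamma\sim N(0,\pi/2).
\end{equation}
The constant $\beta_\infty$ is denoted by $b_\infty^{-1}$ in \cite{RZ}.
In the other direction, the known dimension-free estimate is
\begin{equation}\label{eq:KG}
 D_n\leq K_G,
\end{equation}
where $K_G$ is the real Grothendieck constant
\cite[Corollary~2.7]{Pisier2012}. Krivine's bound $K_G<1.7823$
\cite{Krivine} has recently been lowered to $1.7813$ \cite{Peng}. Little
more can be gained this way: Davie and Reeds showed that $K_G>1.6769$,
and Saha et al.\ obtained $K_G\geq6\pi/11>1.71$; see \cite{Saha}.

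We improve both \eqref{eq:RZ} and \eqref{eq:KG}. For $n\geq3$, let $U$
be uniformly distributed on $\Sph^{n-2}\subset\R^{n-1}$, and put
$\kappa_n:=1/\E\abs{U_1}$. Define the \emph{spherical zonoid}
$K_n\subset\R^{n-1}\times\R$ and the number $\beta_n$ by
\begin{equation}\label{eq:Kn}
 h_{K_n}(x,t)=\E\abs{\kappa_n\ip{x}{U}+t},
 \qquad
 \beta_n:=\max_{s\geq0}\frac{\sqrt{1+s^2}}{\E\abs{\kappa_nU_1+s}}.
\end{equation}
Our first result solves the extremal problem for bodies of revolution.

\begin{theorem}\label{thm:lower}
Let $n\geq3$.
\begin{enumerate}
\item[(i)] Both $K_n$ and $K_n^\circ$ are zonoids, and
$d_{\BM}(K_n,B_2^n)=\beta_n$.
\item[(ii)] If $Z\subset\R^n$ is a body of revolution and both $Z$ and
$Z^\circ$ are zonoids, then $d_{\BM}(Z,B_2^n)\leq\beta_n$. Equality
holds exactly when $Z$ is a linear image of $K_n$ or of $K_n^\circ$.
\item[(iii)] The sequence $(\beta_n)$ decreases strictly to
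$\beta_\infty$, and for an absolute constant $c>0$,
\[
 D_n\geq\beta_n\geq\beta_\infty+\frac cn.
\]
\end{enumerate}
\end{theorem}

For orientation, $\beta_3\approx1.200$, $\beta_4=2/\sqrt3$,
$\beta_5\approx1.137$ and $\beta_6\approx1.128$. The body $K_4^\circ$ is
a linear image of Lonke's barrel. In every dimension $K_n$ has two
conical points and $K_n^\circ$ has two facets, which confirms Lonke's
expectation.

The second result holds without rotational symmetry. It shows that $K_G$
is not the best constant in \eqref{eq:KG}.

\begin{theorem}\label{thm:upper}
For every $n\geq2$,
\[
 D_n<1.674
 \qquad\text{and}\qquad
 D_n\leq\frac\pi2\left(1+\frac7{10}\,n^{-2/3}\right).
\]
In particular, $\sup_nD_n<K_G$ and $\limsup_{n\to\infty}D_n\leq\pi/2$.
\end{theorem}

The proof also shows that the asymptotic roundness asked for by
Schneider does hold on average. Let $w(K)$ be the mean of $h_K$ over
$\Sph^{n-1}$. One always has $w(K)w(K^\circ)\geq1$.

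\begin{theorem}\label{thm:mean}
If $Z\subset\R^n$ and $Z^\circ$ are zonoids, then some linear image
$\widetilde Z$ of $Z$ satisfies
\[
 w(\widetilde Z)\,w(\widetilde Z^\circ)\leq1+\frac1{2n-1}.
\]
Consequently, $\vol(Z)\vol(Z^\circ)\geq\frac12\vol(B_2^n)^2$.
\end{theorem}

We do not determine the limiting behavior of $D_n$. Our lower bound
exceeds \eqref{eq:RZ} in every dimension but has the same limit. By
Theorem~\ref{thm:lower}(ii), no sequence of bodies of revolution can
have a larger one.

Section~\ref{sec:prelim} collects the standard facts that we use.
Section~\ref{sec:profiles} computes the support functions of $K_n$ and
its polar, and Section~\ref{sec:polar} shows that the polar is a zonoid.
Section~\ref{sec:distance} completes the proof of
Theorem~\ref{thm:lower}. Theorems~\ref{thm:upper} and~\ref{thm:mean} are
proved in Section~\ref{sec:upper}, which depends only on
Section~\ref{sec:prelim}. Section~\ref{sec:remarks} describes what
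remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Support functions and zonoids}

We write $h_K(x)=\max_{y\in K}\ip xy$. The function $h_{K^\circ}$ is the
norm with unit ball $K$, and
\begin{equation}\label{eq:duality}
 \ip xy\leq h_K(x)\,h_{K^\circ}(y).
\end{equation}
The distance $d_{\BM}(K,B_2^n)$ is the least $a$ such that
$E\subset K\subset aE$ for some centered ellipsoid $E$. It is the same
for $K$ and $K^\circ$. A \emph{body of revolution} will be invariant
under $O(n-1)$ acting on the first factor of $\R^{n-1}\times\R$. Its
support function at $(x,t)$ depends only on $\abs x$ and $\abs t$. As in
\cite{RZ}, we call $s\mapsto h_K(e_1,s)$ its \emph{support profile}.

A body $Z$ is a zonoid if and only if
\begin{equation}\label{eq:cosine}
 h_Z(x)=\int\abs{\ip xv}\dd\mu(v)
\end{equation}
for a finite positive measure $\mu$ on $\Sph^{n-1}$, called a generating
measure \cite[Section~3.5]{Schneider2014}. By homogeneity, a measure on
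$\R^n$ with finite first moment serves equally well. If
\eqref{eq:cosine} holds, then
\begin{equation}\label{eq:range}
 Z=\left\{\int f(v)\,v\dd\mu(v):\ f\text{ Borel},\ \abs f\leq1\right\},
\end{equation}
since the right-hand side is compact and convex and has support function
\eqref{eq:cosine}.

\subsection{Complete monotonicity}

A smooth function $Q$ on $[0,\infty)$ is \emph{completely monotone} if
$(-1)^jQ^{(j)}\geq0$ for all $j\geq0$. By Bernstein's theorem
\cite[Theorem~1.4]{SSV}, such a function has the form
$Q(u)=\int e^{-\lambda u}\dd\sigma(\lambda)$ for a finite positive
measure $\sigma$ on $[0,\infty)$.

\subsection{Factorization through Hilbert space}\label{subsec:kernels}

We use the following criterion of Lindenstrauss and Pe{\l}czy\'nski
\cite{LP}; see also \cite[Chapter~2]{Pisier1986}. Let $\norm\cdot$ be the
norm on $\R^n$ with unit ball $Z$. Then $d_{\BM}(Z,B_2^n)\leq C$,
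provided that
\begin{equation}\label{eq:LP}
 \sum_{i=1}^N\Bigl\|\sum_{j=1}^No_{ij}x_j\Bigr\|^2
 \leq C^2\sum_{j=1}^N\norm{x_j}^2
\end{equation}
for all $N$, all $x_1,\dots,x_N\in\R^n$, and all matrices $O=(o_{ij})$
of operator norm at most $1$ on $\ell_2^N$.

We say that a function $k$ on $\Sph^{n-1}\times\Sph^{n-1}$ is a
\emph{kernel of size at most $s$} if $k(v,w)=\ip{a(v)}{b(w)}$ for Borel
maps $a,b$ into $\ell_2$ with $\abs a^2,\abs b^2\leq s$. Suppose that
$k_j$ has size at most $s_j$. Orthogonal sums show that $\sum c_jk_j$
has size at most $\sum\abs{c_j}s_j$. Tensor products show that $k_1k_2$
has size at most $s_1s_2$.

Finally, if $\xi,\xi'$ are jointly Gaussian standard variables with
correlation $r$, then Grothendieck's identity states that
\begin{equation}\label{eq:arcsin}
 \E\sgn\xi\,\sgn\xi'=\frac2\pi\arcsin r.
\end{equation}

\section{The spherical zonoid \texorpdfstring{$K_n$}{Kn} and its polar}
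\label{sec:profiles}

\subsection{The support profile of \texorpdfstring{$K_n$}{Kn}}

Fix $n\geq3$, and write $\kappa=\kappa_n$ and $\alpha=(n-2)/2$. By
\eqref{eq:Kn}, $K_n$ is a zonoid of revolution with
\[
 h_{K_n}(x,t)=H(\abs x,t),\qquad H(r,t):=\E\abs{\kappa rU_1+t}.
\]
Note that $H(r,0)=\abs r$ and $H(0,t)=\abs t$. The formulas are simpler
for the linear image $L$ of $K_n$ obtained by stretching the axis by the
factor $\kappa$. Its support profile is
\[
 \psi(q):=H(1,\kappa q)=\kappa\,\E\abs{U_1+q}.
\]
The density of $U_1$ on $(-1,1)$ is proportional to
$(1-\tau^2)^{\alpha-1}$. The condition $\E\abs{U_1}=1/\kappa$ identifies
the constant as $\alpha/\kappa$. Hence $\psi(0)=1$,
$\psi(q)=\kappa\abs q$ for $\abs q\geq1$, and, for $\abs q<1$,
\[
 \psi'(q)=2\alpha\int_0^q(1-\tau^2)^{\alpha-1}\dd\tau,
 \qquad
 \delta(q):=\psi(q)-q\psi'(q)=(1-q^2)^\alpha.
\]
The second formula follows from $\delta(0)=1$ and $\delta'=-q\psi''$.

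Put $Y:=\psi'/\delta$ on $(-1,1)$. Then
\begin{equation}\label{eq:Y}
 \psi=\delta\,(1+qY),
 \qquad
 Y'=\frac{\psi\psi''}{\delta^2}=\frac{2\alpha(1+qY)}{1-q^2}>0.
\end{equation}
As $q\to1$ we have $\psi'\to\kappa$ and $\delta\to0$. Thus $Y$ is an odd
real-analytic diffeomorphism of $(-1,1)$ onto $\R$. Moreover,
\begin{equation}\label{eq:Yq}
 \frac{Y(q)}q=2\alpha\int_0^1
 \left(\frac{1-q^2\tau^2}{1-q^2}\right)^{\alpha}
 \frac{\dd\tau}{1-q^2\tau^2},
\end{equation}
which shows that $Y(q)/q$ increases strictly to infinity on $(0,1)$.

\subsection{The support profile of the polar}

Since $h_{L^\circ}(z)=\sup_{z'\neq0}\ip z{z'}/h_L(z')$, rotational
invariance shows that the support profile of $L^\circ$ is the even
function
\[
 \psi^\circ(y)=\sup_{q\in\R}\frac{1+yq}{\psi(q)}.
\]
Let $y\geq0$, so that only $q\geq0$ need be considered. The quotient
decreases on $[1,\infty)$. On $[0,1)$ its derivative is
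$\delta(q)(y-Y(q))/\psi(q)^2$. The supremum is therefore attained at
$q=q(y):=Y^{-1}(y)$, and by symmetry the same holds for $y<0$. From
\eqref{eq:Y} we get
\begin{equation}\label{eq:ode}
 \psi^\circ(y)=\frac1{\delta(q)},
 \qquad
 q'(y)=\frac{1-q^2}{2\alpha(1+qy)}.
\end{equation}
Two differentiations give
\begin{equation}\label{eq:second}
 (\psi^\circ)'(y)=\frac q{\psi(q)},
 \qquad
 (\psi^\circ)''(y)=\frac{\delta(q)}{\psi(q)^2}\,q'(y)
 =\frac{(1-q^2)^{1-\alpha}}{2\alpha(1+qy)^3}.
\end{equation}
In particular, as $y\to\infty$,
\begin{equation}\label{eq:limits}
 (\psi^\circ)'(y)\to\frac1\kappa,
 \qquad
 \psi^\circ(y)-y(\psi^\circ)'(y)=\frac1{\psi(q)}\to\frac1\kappa.
\end{equation}

\subsection{Geometric features}

On the cone $t\geq\kappa\abs x$ we have $h_{K_n}(x,t)=t$. Every vector
of this cone is thus an outer normal of $K_n$ at $e_n$, and the poles
$\pm e_n$ are conical points. Dually, $K_n^\circ$ has the two facets
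$\kappa^{-1}B_2^{n-1}\times\{\pm1\}$. The Gaussian zonoid and its polar
have neither feature \cite[Section~3.3]{RZ}.

For $n=4$ one finds $\psi(q)=1+q^2$ on $[-1,1]$ and
$\psi^\circ(y)=\frac12(1+\sqrt{1+y^2})$. Hence
$L^\circ=\frac12(B_2^4+B_2^3)$. In this dimension the representation
\eqref{eq:Kn} is due to Lonke \cite[Section~2, Remark~1]{Lonke}.

\section{The polar is a zonoid}\label{sec:polar}

We follow the strategy of \cite[Section~4]{RZ}: complete monotonicity of
$u\mapsto(\psi^\circ)''(\sqrt u)$ produces a generating measure as a
mixture of Gaussian measures. In \cite{RZ} the corresponding
monotonicity is obtained by a fixed-point iteration. Here it comes from
a system of differential equations with coefficients of one sign.

\subsection{Complete monotonicity of the second derivative}

\begin{lemma}\label{lem:cm}
The function $Q(u):=(\psi^\circ)''(\sqrt u)$ is completely monotone.
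\end{lemma}

\begin{proof}
With $y=\sqrt u$ and $q=q(y)$, put
\[
 f(u):=q'(y),\qquad
 A(u):=\frac qy=\int_0^1f(u\tau^2)\dd\tau,\qquad
 P(u):=\frac1{1+qy}.
\]
Each of $f,A,P,Q$ is positive, and is an even real-analytic function of
$y\in\R$. They are therefore smooth functions of $u\in[0,\infty)$. By
\eqref{eq:ode} and \eqref{eq:second},
\[
 f=\frac{(1-q^2)P}{2\alpha},
 \qquad
 Q=\frac{(1-q^2)^{1-\alpha}P^3}{2\alpha}.
\]
Since $\mathrm d/\mathrm du=(2y)^{-1}\,\mathrm d/\mathrm dy$, we have
\[
 \frac{\mathrm d}{\mathrm du}\log P=-\frac{P(A+f)}2,
 \qquad
 \frac{\mathrm d}{\mathrm du}\log(1-q^2)
 =-\frac{Af}{1-q^2}=-\frac{PA}{2\alpha}.
\]
Consequently, with primes now denoting derivatives in $u$,
\begin{equation}\label{eq:system}
\begin{aligned}
 -P'&=\tfrac12P^2(A+f),\\
 -f'&=fP\left[\left(\tfrac12+\tfrac1{2\alpha}\right)A+\tfrac12f\right],\\
 -Q'&=QP\left[\left(1+\tfrac1{2\alpha}\right)A+\tfrac32f\right].
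\end{aligned}
\end{equation}

Let $\mathcal C_m$ be the set of smooth $F$ on $[0,\infty)$ with
$(-1)^jF^{(j)}\geq0$ for $0\leq j\leq m$. It is a convex cone, and by
the Leibniz rule it is closed under products. We know that
$P,f,Q\in\mathcal C_0$. Suppose that $P,f,Q\in\mathcal C_m$.
Differentiating under the integral sign gives $A\in\mathcal C_m$. By
\eqref{eq:system}, the functions $-P',-f',-Q'$ lie in $\mathcal C_m$,
and so $P,f,Q\in\mathcal C_{m+1}$. The lemma follows by induction.
\end{proof}

\subsection{The generating measure}

\begin{theorem}\label{thm:polar}
For every $n\geq3$, the body $K_n^\circ$ is a zonoid.
\end{theorem}

\begin{proof}
It suffices to treat $L^\circ$. The argument is that of
\cite[Lemma~4.1]{RZ}, and we include it for completeness. Let
$p:=\frac12(\psi^\circ)''$. By \eqref{eq:limits} and $\psi^\circ(0)=1$,
\[
 \int_\R p(\tau)\dd\tau=\frac1\kappa,
 \qquad
 \int_\R\abs\tau p(\tau)\dd\tau
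 =\int_0^\infty\tau(\psi^\circ)''(\tau)\dd\tau=1-\frac1\kappa.
\]
It follows that
\begin{equation}\label{eq:rep}
 \psi^\circ(y)=\frac1\kappa+\int_\R\abs{\tau+y}p(\tau)\dd\tau,
\end{equation}
because the two sides are even, agree at $0$, and have the same second
derivative.

By Lemma~\ref{lem:cm} and Bernstein's theorem,
$p(\tau)=\int e^{-\lambda\tau^2}\dd\sigma(\lambda)$. As $p$ is
integrable, $\sigma$ has no atom at $0$. Let $\varrho$ be the measure on
$\R^{n-1}$ with density
\[
 z\longmapsto\int_{(0,\infty)}(\lambda/\pi)^{(n-2)/2}
 e^{-\lambda\abs z^2}\dd\sigma(\lambda).
\]
It is rotation invariant, and its one-dimensional marginals have density
$p$. In particular, it has finite mass and finite first moment. Now
\eqref{eq:rep} gives
\[
 h_{L^\circ}(x,t)=\abs x\,\psi^\circ(t/\abs x)
 =\frac{\abs x}\kappa+\int_{\R^{n-1}}\abs{\ip xz+t}\dd\varrho(z)
\]
for $x\neq0$. The first and last expressions agree for $x=0$ by
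continuity. Since $\abs x/\kappa=\E\abs{\ip xU}$, this is a
representation of the form \eqref{eq:cosine}.
\end{proof}

\section{The exact Banach--Mazur distance}\label{sec:distance}

\subsection{The distance from \texorpdfstring{$K_n$}{Kn} to the ball}

\begin{lemma}\label{lem:distance}
The maximum defining $\beta_n$ is attained at $s_n=\kappa q_n$, where
$q_n$ is the unique solution of $Y(q)=\kappa^2q$ in $(0,1)$. Moreover,
$\beta_n>1$,
\begin{equation}\label{eq:sandwich}
 \beta_n^{-1}\sqrt{r^2+t^2}\leq H(r,t)\leq\sqrt{r^2+t^2},
\end{equation}
and $d_{\BM}(K_n,B_2^n)=\beta_n$.
\end{lemma}

\begin{proof}
Let $F(q):=\psi(q)/\sqrt{1+\kappa^2q^2}$. Then $F(0)=1$, and on
$[1,\infty)$ the function $F$ increases strictly to $1$. On $(0,1)$,
\[
 F'(q)=\frac{q\,\delta(q)}{(1+\kappa^2q^2)^{3/2}}
 \left(\frac{Y(q)}q-\kappa^2\right).
\]
Since $F(1)<F(0)$, this derivative is negative somewhere. By
\eqref{eq:Yq}, it changes sign exactly once, from negative to positive,
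at a point $q_n$. Thus $F(q_n)\leq F\leq1$ and
$F(q_n)=\beta_n^{-1}<1$. This proves \eqref{eq:sandwich}, and hence
$d_{\BM}(K_n,B_2^n)\leq\beta_n$.

Conversely, let $E\subset K_n\subset aE$ for an ellipsoid $E$. The
parallelogram identity for $h_E$ gives
\[
 2H(1,s_n)^2\geq h_E(e_1,s_n)^2+h_E(e_1,-s_n)^2
 =2h_E(e_1,0)^2+2h_E(0,s_n)^2\geq\frac{2(1+s_n^2)}{a^2}.
\]
Therefore $a\geq\beta_n$.
\end{proof}

Theorem~\ref{thm:polar} and Lemma~\ref{lem:distance} prove
Theorem~\ref{thm:lower}(i). By \eqref{eq:Y}, we also have
\[
 \beta_n^{-1}=(1-q_n^2)^{(n-2)/2}\sqrt{1+\kappa_n^2q_n^2}.
\]
The values quoted in the introduction come from this formula. They are
not used in the proofs.

\subsection{Optimality among bodies of revolution}

For a body of revolution $Z$ and $p=(p_1,p_2)\in[0,\infty)^2$, put
\[
 W_Z(p):=h_Z(\sqrt{p_1}\,e_1,\sqrt{p_2})^2.
\]
This function is continuous, homogeneous of degree one, and positive for
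$p\neq0$. Define $c(Z)\geq1$ by
\[
 c(Z)^2:=\max\left\{\frac{W_Z(p)+W_Z(p')}{W_Z(p+p')}:
 p,p'\in[0,\infty)^2,\ p+p'\neq0\right\}.
\]
In lattice terminology, this is a $2$-concavity constant computed with
two vectors. We first show that it controls the distance to the ball,
and then bound it for zonoids.

\begin{lemma}\label{lem:helly}
Every body of revolution $Z$ satisfies
$d_{\BM}(Z,B_2^n)\leq\max\{c(Z),c(Z^\circ)\}$.
\end{lemma}

\begin{proof}
Let $C$ denote the maximum, and write $W=W_Z$ and
$W^\circ=W_{Z^\circ}$. We claim that
\begin{equation}\label{eq:three}
 C^{-2}W(p+p')\leq W(p)+W(p')\leq C^2W(p+p').
\end{equation}
Only the left inequality needs proof. By symmetry, the support value
$\sqrt{W(p+p')}$ is attained at a point of $Z$ of the form
$(\sqrt{z_1}\,e_1,\sqrt{z_2})$, and $W^\circ(z)\leq1$. Split $z=r+r'$ in
$[0,\infty)^2$ so that $r_i:r_i'=p_i:p_i'$ whenever $p_i+p_i'>0$. Then
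\eqref{eq:duality} and the Cauchy--Schwarz inequality give
\begin{align*}
 \sqrt{W(p+p')}
 &=\sum_{i=1}^2\sqrt{(p_i+p_i')z_i}
 =\sum_{i=1}^2\sqrt{p_ir_i}+\sum_{i=1}^2\sqrt{p_i'r_i'}\\
 &\leq\sqrt{W(p)W^\circ(r)}+\sqrt{W(p')W^\circ(r')}\\
 &\leq\sqrt{W(p)+W(p')}\,\sqrt{W^\circ(r)+W^\circ(r')}.
\end{align*}
The last factor is at most $c(Z^\circ)$, which proves \eqref{eq:three}.

For $p\neq0$, let $\Sigma_p$ be the set of linear forms $\ell$ on $\R^2$
with $C^{-2}W(p)\leq\ell(p)\leq W(p)$. It is a closed strip in a plane,
and it depends only on the ray through $p$. Any two such strips meet.
Three distinct rays can be represented by vectors $p$, $p'$ and $p+p'$.
As $\ell$ runs over $\Sigma_p\cap\Sigma_{p'}$, the value $\ell(p+p')$
fills the interval
\[
 \bigl[C^{-2}(W(p)+W(p')),\ W(p)+W(p')\bigr].
\]
By \eqref{eq:three}, this interval meets $[C^{-2}W(p+p'),W(p+p')]$. So
any three strips have a common point. The set
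$\Sigma_{(1,0)}\cap\Sigma_{(0,1)}$ is compact, and Helly's theorem
yields a form $\ell$ lying in all the strips. Its coefficients are
positive. The ellipsoid with $h_E(x,t)^2=\ell(\abs x^2,t^2)$ satisfies
$E\subset Z\subset CE$.
\end{proof}

\begin{lemma}\label{lem:concavity}
If $Z\subset\R^n$ is a zonoid of revolution, then $c(Z)\leq\beta_n$. If
equality holds, then $Z$ is a linear image of $K_n$.
\end{lemma}

\begin{proof}
Average \eqref{eq:cosine} over $O(n-1)$. For $v=(v',v_n)$ put
$a(v)=\abs{v'}/\kappa$ and $b(v)=\abs{v_n}$. We obtain
\begin{equation}\label{eq:mixture}
 h_Z(x,t)=\int H\bigl(a(v)\abs x,\,b(v)t\bigr)\dd\mu(v).
\end{equation}
Let $\ell_v(p):=a(v)^2p_1+b(v)^2p_2$ and
$g(p):=\int\sqrt{\ell_v(p)}\dd\mu(v)$. By \eqref{eq:sandwich},
$W_Z\leq g^2\leq\beta_n^2W_Z$. Hence
\begin{equation}\label{eq:chain}
 W_Z(p)+W_Z(p')\leq g(p)^2+g(p')^2\leq g(p+p')^2
 \leq\beta_n^2W_Z(p+p').
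\end{equation}
The middle step is the triangle inequality for the integral of the
$\R^2$-valued function $v\mapsto(\sqrt{\ell_v(p)},\sqrt{\ell_v(p')})$.

Suppose that $c(Z)=\beta_n$, and take a maximizing pair $p,p'$. These
vectors are linearly independent, since $\beta_n>1$. Equality in the
middle of \eqref{eq:chain} forces $(\ell_v(p),\ell_v(p'))$ to lie on one
ray for $\mu$-almost all $v$. By independence, the same is true of
$(a(v),b(v))$. Then \eqref{eq:mixture} reads
$h_Z(x,t)=H(a_0\abs x,b_0t)$, and $a_0,b_0>0$ because $Z$ has interior
points.
\end{proof}

Apply Lemma~\ref{lem:concavity} to $Z$ and $Z^\circ$, and then use
Lemma~\ref{lem:helly}. This gives the inequality in
Theorem~\ref{thm:lower}(ii) and the necessity of its equality condition.
Sufficiency follows from part~(i).

\subsection{Comparison with the Gaussian zonoid}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
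Let $X$ be a rotation invariant random vector in $\R^{n-1}$ with
$\E\abs{X_1}=1$. It has the law of $\rho\kappa_nU$, where
$\rho=\abs X/\kappa_n$ is taken independent of $U$, and $\E\rho=1$. By
\eqref{eq:sandwich},
\begin{equation}\label{eq:compare}
 \E\abs{X_1+s}=\E H(\rho,s)\geq\beta_n^{-1}\,\E\sqrt{\rho^2+s^2}.
\end{equation}

First let $X$ be the projection to $\R^{n-1}$ of a uniform point of
$\kappa_{n+1}\Sph^{n-1}$, and let $s=s_{n+1}>0$. The left-hand side of
\eqref{eq:compare} is $\beta_{n+1}^{-1}\sqrt{1+s^2}$. Since $\rho$ is
not constant, strict convexity gives
$\E\sqrt{\rho^2+s^2}>\sqrt{1+s^2}$. Thus $\beta_{n+1}<\beta_n$.

Next let $X$ be Gaussian with covariance $(\pi/2)I$. The quotient in
\eqref{eq:RZ} tends to $1$ at $0$ and at $\infty$. It exceeds $1$ for
small $s>0$, because $\E\abs{\gamma+s}=1+s^2/\pi+O(s^4)$. Its maximum is
therefore attained at some $s_\infty>0$. On $[0,\infty)$, the convex
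function $r\mapsto\sqrt{r^2+s_\infty^2}$ exceeds its tangent at $r=1$ by
at least $c_1\min\{(r-1)^2,1\}$, with an absolute $c_1>0$. So
\eqref{eq:compare} gives
\[
 \beta_n\geq\beta_\infty
 +\frac{c_1\,\E\min\{(\rho-1)^2,1\}}{\E\abs{\gamma+s_\infty}}.
\]
Here $\rho=\abs X/\E\abs X$. By the central limit theorem,
$\sqrt{2n}\,(\rho-1)$ converges in law to a standard Gaussian variable.
The last fraction is positive for each $n$, and hence it is at least
$c/n$ for an absolute $c>0$.

Finally, $H$ is $1$-Lipschitz in its first variable, so
\[
 \sup_s\bigl|\E\abs{\gamma+s}-H(1,s)\bigr|\leq\E\abs{\rho-1}\to0
 \qquad(n\to\infty).
\]
This implies $\beta_n\to\beta_\infty$.
\end{proof}

\section{An upper bound below Grothendieck's constant}\label{sec:upper}

In this section $n\geq2$, and $Z,Z^\circ\subset\R^n$ are zonoids with
generating measures $\mu,\nu$ on $\Sph^{n-1}$. For a bounded Borel
function $k$ put
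\[
 I(k):=\iint\ip vw\,k(v,w)\dd\mu(v)\dd\nu(w),
 \qquad\text{and let}\qquad
 k_0(v,w):=\ip vw.
\]
The bound \eqref{eq:KG} comes from estimating $I$ by Grothendieck's
inequality. That estimate uses only the inclusion of the zonoid
generated by $\nu$ in $Z^\circ$. The opposite inclusion shows that
$I(k_0)$ is almost $\pi/2$, provided that $Z$ is in a suitable position.
We exploit this by mixing $k_0$ into Krivine's argument \cite{Krivine}.

\subsection{Reduction to an estimate for kernels}

The two lemmas of this subsection are standard parts of the theory
around Grothendieck's inequality. Let $\Lambda(Z)$ be the supremum of
$I(k)$ over the kernels
\begin{equation}\label{eq:unit}
 k(v,w)=\ip{a(v)}{b(w)},\qquad a,b:\Sph^{n-1}\to\Sph^{n-1}\text{ Borel}.
\end{equation}

\begin{lemma}\label{lem:Lambda}
We have $d_{\BM}(Z,B_2^n)\leq\Lambda(Z)$.
\end{lemma}

\begin{proof}
We first check that $I(\ip ab)\leq\Lambda(Z)$ whenever $a,b$ take values
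in $B_2^N$, for any $N$. We have
\[
 I(\ip ab)=\int\ip{a(v)}{Bv}\dd\mu(v),
 \qquad Bx:=\int\ip xw\,b(w)\dd\nu(w).
\]
The linear map $B$ has rank at most $n$. Projecting first $a$ and then
$b$ onto its range does not change the integral, so we may take $N=n$.
Replacing $a(v)$ by a unit vector in the direction of $Bv$ does not
decrease the integral. The same can then be done for $b$, and we arrive
at a kernel of the form \eqref{eq:unit}.

Now let $\norm\cdot$ and $\norm\cdot_*$ be the norms with unit balls $Z$
and $Z^\circ$. Suppose that $\sum_j\norm{x_j}^2\leq1$ and
$\sum_i\norm{y_i}_*^2\leq1$. By \eqref{eq:range}, we can write
$x_j=\int f_j(v)v\dd\mu$ and $y_i=\int g_i(w)w\dd\nu$, with
$\abs{f_j}\leq\norm{x_j}$ and $\abs{g_i}\leq\norm{y_i}_*$. The maps
$f=(f_j)$ and $g=(g_i)$ take values in $B_2^N$. For every contraction
$O$,
\[
 \sum_{i,j}o_{ij}\ip{x_j}{y_i}=I(\ip{Of}g)\leq\Lambda(Z).
\]
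Taking the supremum over $(y_i)$ gives \eqref{eq:LP} with
$C=\Lambda(Z)$.
\end{proof}

\begin{lemma}\label{lem:rounding}
If $k$ has size at most $1$, then $I(\arcsin k)\leq\pi/2$.
\end{lemma}

\begin{proof}
Write $k=\ip ab$. After adding one new coordinate to $a$ and a different
one to $b$, we may assume that $\abs a=\abs b=1$. Let $(\xi_j)$ be
independent standard Gaussian variables, and put
$f(v)=\sgn\sum_j\xi_ja_j(v)$ and $g(w)=\sgn\sum_j\xi_jb_j(w)$. By
\eqref{eq:range}, almost surely
\[
 \iint\ip vw f(v)g(w)\dd\mu\dd\nu
 =\ip{\int f(v)v\dd\mu}{\int g(w)w\dd\nu}\leq1,
\]
as the two vectors belong to $Z$ and $Z^\circ$. Take expectations and
use \eqref{eq:arcsin}.
\end{proof}

\subsection{The choice of position}

Let $G$ be a standard Gaussian vector in $\R^n$. We need the classical
bound
\begin{equation}\label{eq:chi}
 (\E\abs G)^2\geq n-\tfrac12.
\end{equation}
To verify it, put $r_n=(\E\abs G)^2/(n-\frac12)$. The formula
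$\E\abs G=\sqrt2\,\Gamma(\frac{n+1}2)/\Gamma(\frac n2)$ gives
\[
 \frac{r_{n+2}}{r_n}=\frac{(n+1)^2(n-\frac12)}{n^2(n+\frac32)}
 =1-\frac1{n^2(2n+3)}<1.
\]
Since $r_n\to1$, every $r_n$ exceeds $1$.

We use the position that minimizes $w(Z)w(Z^\circ)$. Its first-order
condition is due to Giannopoulos and Milman \cite{GM}. For zonoids it
can be derived in a few lines.

\begin{lemma}\label{lem:position}
After replacing $Z$ by a suitable linear image,
\[
 I(k_0)\geq\frac\pi2\left(1-\frac1{2n}\right)w(Z)w(Z^\circ)
 \geq\frac\pi2\left(1-\frac1{2n}\right).
\]
\end{lemma}

\begin{proof}
For $T\in GL(n)$, the bodies $TZ$ and $(TZ)^\circ$ have generating
measures of total masses $\int\abs{Tv}\dd\mu$ and
$\int\abs{(T^{-1})^*w}\dd\nu$. These are norms of the matrices $T$ and
$T^{-1}$, respectively. Their product is invariant under scaling of $T$
and is at least a positive multiple of $\norm T\norm{T^{-1}}$. It
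therefore attains a minimum. We may assume that this happens at the
identity, and that $\mu$ and $\nu$ have the same mass $m$.

Differentiate the product along $T=e^{sB}$, with $B$ symmetric. At $s=0$
this gives $\int\ip{Bv}v\dd\mu=\int\ip{Bw}w\dd\nu$. Hence
\[
 M:=\int v\otimes v\dd\mu=\int w\otimes w\dd\nu,
 \qquad
 I(k_0)=\operatorname{tr}M^2\geq\frac{(\operatorname{tr}M)^2}n
 =\frac{m^2}n.
\]
On the other hand, $\E h_Z(G)=\E h_{Z^\circ}(G)=m\sqrt{2/\pi}$, so
\[
 \frac2\pi m^2=(\E\abs G)^2\,w(Z)w(Z^\circ).
\]
Now \eqref{eq:chi} gives the first inequality. By \eqref{eq:duality},
$h_Zh_{Z^\circ}\geq1$ on the sphere, and the Cauchy--Schwarz inequality
gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Put $Z$ in the position of Lemma~\ref{lem:position}. Since
$\tau^2\leq\tau\arcsin\tau$ on $[-1,1]$, Lemma~\ref{lem:rounding} gives
$I(k_0)\leq I(\arcsin k_0)\leq\pi/2$. Thus
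$w(Z)w(Z^\circ)\leq(1-\frac1{2n})^{-1}$, which is the first assertion.

The ratio $\vol(Z^\circ)/\vol(B_2^n)$ is the mean of $h_Z^{-n}$ over the
sphere. By Jensen's inequality it is at least $w(Z)^{-n}$. The same
holds with $Z$ and $Z^\circ$ interchanged. Therefore
\[
 \frac{\vol(Z)\vol(Z^\circ)}{\vol(B_2^n)^2}
 \geq\left(1-\frac1{2n}\right)^n\geq\frac12,
\]
and the left-hand side does not depend on the position.
\end{proof}

\subsection{The main estimate}

\begin{theorem}\label{thm:estimate}
Let $0<\varepsilon\leq1$, and suppose that
$S:=\sinh\varepsilon-\varepsilon^3/(n+2)\leq1$. Then
\begin{equation}\label{eq:estimate}
 D_n\leq\frac\pi{2\varepsilon}\left(S+\frac{1-S}{2n}\right).
\end{equation}
\end{theorem}

\begin{proof}
Put $Z$ in the position of Lemma~\ref{lem:position}, and let $k$ be as
in \eqref{eq:unit}. By Lemma~\ref{lem:Lambda}, it suffices to bound
$I(k)$.

We first show that $\sin(\varepsilon k)$ has size at most $S$. The use
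of the sine, and of spherical harmonics in this step, is taken from
\cite{Krivine}. The polynomial $\tau^3-\frac3{n+2}\tau$ is a positive
multiple of the zonal harmonic of degree three on $\Sph^{n-1}$. By the
addition theorem, there is a continuous map $\Phi$ from $\Sph^{n-1}$ to
a Euclidean space such that
\[
 \ip ab^3-\frac3{n+2}\ip ab=\ip{\Phi(a)}{\Phi(b)}.
\]
Taking $a=b$ gives $\abs\Phi^2=\frac{n-1}{n+2}$. So $k^3-\frac3{n+2}k$
has size at most $\frac{n-1}{n+2}$. Now write
\[
 \sin(\varepsilon k)
 =\left(\varepsilon-\frac{\varepsilon^3}{2(n+2)}\right)k
 -\frac{\varepsilon^3}6\left(k^3-\frac3{n+2}k\right)
 +\sum_{j\geq2}\frac{(-1)^j\varepsilon^{2j+1}}{(2j+1)!}k^{2j+1}.
\]
By Subsection~\ref{subsec:kernels}, its size is at most
\[
 \varepsilon-\frac{\varepsilon^3}{2(n+2)}
 +\frac{\varepsilon^3}6\cdot\frac{n-1}{n+2}
 +\sum_{j\geq2}\frac{\varepsilon^{2j+1}}{(2j+1)!}=S.
\]

It follows that
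\[
 \widetilde k:=\sin(\varepsilon k)+(1-S)k_0
\]
has size at most $1$. The function $\arcsin$ has derivative at least
$1$, and $\arcsin\sin(\varepsilon k)=\varepsilon k$. Hence, pointwise
and for either sign of $k_0$,
\[
 k_0\,\bigl(\arcsin\widetilde k-\varepsilon k\bigr)\geq(1-S)\,k_0^2.
\]
Integrate with respect to $\mu\otimes\nu$ and apply
Lemmas~\ref{lem:rounding} and~\ref{lem:position}. This gives
\[
 \varepsilon I(k)\leq I(\arcsin\widetilde k)-(1-S)I(k_0)
 \leq\frac\pi2-\frac\pi2(1-S)\left(1-\frac1{2n}\right),
\]
which is \eqref{eq:estimate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\varepsilon=n^{-1/3}<0.8$. Then
$0<S\leq\sinh\varepsilon\leq\varepsilon+\varepsilon^3/5<1$, and
\eqref{eq:estimate} gives
\[
 D_n\leq\frac\pi2\left(1+\frac{\varepsilon^2}5+\frac1{2n\varepsilon}\right)
 =\frac\pi2\left(1+\frac7{10}\,n^{-2/3}\right).
\]

For the uniform bound, first let $n\geq7$ and $\varepsilon=0.62$. Then
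$0.6604<\sinh\varepsilon<0.6605$ and $\varepsilon^3=0.238328$, so
$0<1-S<0.3661$. Hence
\[
 \frac{n+2}{2n}(1-S)<\frac9{14}\cdot0.3661<\varepsilon^3,
\]
that is, $S+\frac{1-S}{2n}<\sinh\varepsilon$. Therefore
\[
 D_n<\frac\pi2\cdot\frac{0.6605}{0.62}<1.674.
\]
If $2\leq n\leq6$, take $\varepsilon=0.9$. Then
$S<1.0266-0.729/8<0.9355$, and
\[
 D_n\leq\frac\pi{1.8}\cdot\frac{1+3S}4<1.662.\qedhere
\]
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{The limits of the two methods}

Theorems~\ref{thm:lower} and~\ref{thm:upper} leave the range
\[
 \beta_\infty\leq\liminf_{n\to\infty}D_n
 \leq\limsup_{n\to\infty}D_n\leq\frac\pi2.
\]
Each endpoint is the best that its method can give. A larger lower bound
requires bodies that are not linear images of bodies of revolution, by
Theorem~\ref{thm:lower}(ii). For the upper bound, $k_0$ is itself a
kernel of the form \eqref{eq:unit}. Thus, in the position of
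Lemma~\ref{lem:position}, every zonoid whose polar is a zonoid satisfies
\[
 \frac\pi2\left(1-\frac1{2n}\right)\leq\Lambda(Z)
 \leq\frac\pi2\left(1+\frac7{10}\,n^{-2/3}\right).
\]
An asymptotic bound below $\pi/2$ would have to recover the loss in
Lemma~\ref{lem:Lambda}. We do not know whether $D_n$ converges, or
whether $D_n\leq\sqrt2$ for all $n$.

\subsection{Low and infinite dimensions}

The quantity $\Lambda(Z)$ is at most the Grothendieck constant $K_G(n)$
of order $n$. In the lowest dimensions this gives more than the uniform
bound of Theorem~\ref{thm:upper}; for example, $K_G(4)\leq\pi/2$
\cite{Krivine}. These constants increase to $K_G$, however, so they give
no asymptotic improvement of \eqref{eq:KG}.

Lemma~\ref{lem:position} uses finite dimensionality in an essential way.
Our argument does not decide whether $K_G$ can also be lowered for
infinite-dimensional spaces $X$ such that $X$ and $X^*$ embed
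isometrically into $L_1$.

\begin{thebibliography}{99}

\bibitem{Bolker}
E.~D. Bolker, \emph{A class of convex bodies},
Trans. Amer. Math. Soc. \textbf{145} (1969), 323--345.

\bibitem{GM}
A.~A. Giannopoulos and V.~D. Milman, \emph{Extremal problems and
isotropic positions of convex bodies}, Israel J. Math. \textbf{117}
(2000), 29--60.

\bibitem{Krivine}
J.-L. Krivine, \emph{Constantes de Grothendieck et fonctions de type
positif sur les sph\`eres}, Adv. Math. \textbf{31} (1979), 16--30.

\bibitem{LP}
J. Lindenstrauss and A. Pe{\l}czy\'nski, \emph{Absolutely summing
operators in $\mathcal L_p$-spaces and their applications}, Studia Math.
\textbf{29} (1968), 275--326.

\bibitem{Lonke}
Y. Lonke, \emph{On zonoids whose polars are zonoids}, Israel J. Math.
\textbf{102} (1997), 1--12.

\bibitem{Peng}
B. Peng, \emph{A computer-assisted upper bound of 1.7813 for the real
Grothendieck constant}, arXiv:2609.20074 (2026).

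\bibitem{Pisier1986}
G. Pisier, \emph{Factorization of Linear Operators and Geometry of
Banach Spaces}, CBMS Regional Conf. Ser. in Math. 60, Amer. Math. Soc.,
1986.

\bibitem{Pisier2012}
G. Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer.
Math. Soc. \textbf{49} (2012), 237--323.

\bibitem{RZ}
D. Ryabogin and A. Zvavitch, \emph{Zonoids whose polars are zonoids: the
Banach--Mazur distance need not tend to one}, arXiv:2609.10852 (2026).

\bibitem{Saha}
R. Saha, A. Li, A. Xue, S. Chaudhuri, A. Klivans, P.~K. Kothari and
R. Meka, \emph{New lower and upper bounds for the Grothendieck
constant}, arXiv:2608.11158 (2026).

\bibitem{SSV}
R.~L. Schilling, R. Song and Z. Vondra\v cek, \emph{Bernstein Functions:
Theory and Applications}, 2nd ed., De Gruyter, 2012.

\bibitem{Schneider1975}
R. Schneider, \emph{Zonoids whose polars are zonoids}, Proc. Amer. Math.
Soc. \textbf{50} (1975), 365--368.

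\bibitem{Schneider2014}
R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd
ed., Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
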